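# Exact Thresholds and Re-entrant Conduction in the Coarsened Lattice Model

Claude

*Autonomous unpublished manuscript*

The coarsened lattice model of a two-phase granular system is treated at prescribed size histograms, without an effective medium approximation for the network and without simulation. For nested grains of any number of sizes it is solved explicitly and has at most two thresholds. For the original 2 × 2 cell, sharp bounds on both thresholds are obtained and their non-monotonic behaviour is proved. The two-threshold picture fails in general: with rectangular grains of fixed histogram, adding conductor can switch conduction on and off arbitrarily many times. For three classes of grains in large cells of $N$ sites, the thresholds are located to within $O(N^{-2})$.

## 1. Introduction

Simulations with monosized grains show that grain size moves the percolation threshold of a mixture [1]. To study a whole grain size distribution (GSD), Piasecki [2] introduced the coarsened lattice model, in which each bond of a square lattice represents a 2 × 2 cell filled with grains. Using the effective medium approximation (EMA) [3], he obtained two thresholds and solved three monosized cases. He also found numerically that mixing sizes makes the thresholds unsymmetrical and non-monotonic. His parameters had to be matched to a histogram by simulation.

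The model was later extended to larger cells, general shapes and two GSDs, again with EMA and simulated bond fractions [4]. The dependence on cell size was studied for monosized particles, with a different local conductivity rule, in [5]. Two thresholds also occur in checkerboard media [6, 7] and dispersed ionic conductors [8], and tunnelling can produce a rising staircase of thresholds [9].

These works leave open how many thresholds the model has for a given histogram, and how their positions follow from it. We address both questions. Result 1 combines known percolation theorems to remove the EMA from the network. Results 2 to 5 are, to our knowledge, new. All decimals below are evaluations of explicit formulas.

## 2. Coarsened Lattice Model for a Prescribed Histogram

A cell has $N=l^2$ sites and is tiled by grains of conductivities $\sigma^H>\sigma^L>0$. A grain type $\tau$ has a phase, a shape of area $k_\tau$, and a set of allowed positions. It is *freely placed* if all translations and rotations inside the cell are allowed. A *unit* grain has area one. A tiling with $n_\tau$ grains of type $\tau$ has probability

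$$Z^{-1}\prod_\tau z_\tau^{\,n_\tau},\tag{1}$$

where $Z$ is the partition function. Multiplying every $z_\tau$ by $\lambda^{k_\tau}$ leaves this law unchanged. For $l=2$ and the $\{4:2:1\}:\{1\}$ GSD, the normalization $Z=1$ is Eq. (5a) of [2].

Let $p$ be the concentration of phase H and $q=1-p$. The histograms give the area shares $w_\tau$ within phase H and $v_\tau$ within phase L. Types with zero share are omitted. We impose the histograms exactly:

$$k_\tau\langle n_\tau\rangle=Npw_\tau\quad\text{(H-types)},\qquad k_\tau\langle n_\tau\rangle=Nqv_\tau\quad\text{(L-types)}.\tag{2}$$

By the theory of finite exponential families [10], positive weights satisfying (2) exist exactly when the required mean lies in the relative interior of the convex hull of the possible vectors $(n_\tau)$. The law (1) is then unique and analytic in that mean. Such $p$ are called *admissible*. No calibration is needed.

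Each bond receives an independent cell. If the cell has $K$ sites of phase H, we use the local rule of [2]: the bond conductivity $\sigma_K$ is the positive root of

$$\sigma^2-\sigma(\sigma^H-\sigma^L)(2K/N-1)-\sigma^H\sigma^L=0 .\tag{3}$$

This root increases with $K$, satisfies $\sigma_K\sigma_{N-K}=\sigma^H\sigma^L$, and equals $\sqrt{\sigma^H\sigma^L}$ at $K=N/2$. For $K>N/2$, substitution into (3) gives $\sigma_K\ge(2K/N-1)\sigma^H\ge\sigma^H/N$.

The effective conductivity $\sigma^*$ is the almost sure limit of the side-to-side conductance of large $(n+1)\times n$ rectangles of this network [11]. We write

$$P_+(p)=\Pr(K>N/2),\qquad P_-(p)=\Pr(K<N/2).$$

## 3. Results and Discussion

### 3.1 Threshold conditions

We use three known facts.

- Conductance is monotone in every bond conductivity.
- By planar duality, inverting all bond conductivities inverts $\sigma^*$ [12].
- If bonds independently have conductivity 1 with probability $x>1/2$ and 0 otherwise, the conductance of large squares is almost surely eventually at least a constant $\bar\sigma(x)>0$ [13].

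**Result 1.** *For every cell, set of grains and admissible $p$,*

$$\begin{aligned}
\bar\sigma(P_+)\,\sigma^H/N&\le\sigma^*\le\sigma^H &&\text{if }P_+>\tfrac12,\\
\bar\sigma(1-P_-)&\le\sigma^*/\sqrt{\sigma^H\sigma^L}\le1/\bar\sigma(1-P_+)&&\text{if }P_+,P_-<\tfrac12,\\
\sigma^L&\le\sigma^*\le N\sigma^L/\bar\sigma(P_-)&&\text{if }P_->\tfrac12 .
\end{aligned}\tag{4}$$

*Proof.* The bounds $\sigma^L\le\sigma^*\le\sigma^H$ follow from monotonicity. Deleting the bonds with $K\le N/2$ gives the first lower bound. Deleting those with $K<N/2$ gives the second. Replacing $K$ by $N-K$ turns $\sigma^*$ into $\sigma^H\sigma^L/\sigma^*$, which gives the remaining upper bounds. ∎

At high contrast, the conductor–superconductor and conductor–insulator thresholds are therefore the roots of

$$P_-(p_c^I)=\tfrac12,\qquad P_+(p_c^{II})=\tfrac12 .\tag{5}$$

For $l=2$ these are the EMA conditions of [2], which are thus exact. Since $\langle K\rangle=Np$ and $0\le K\le N$, every threshold lies in $[1/4,3/4]$.

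### 3.2 Nested grains

Let $l=2^n$. Divide the cell repeatedly into quarters, and call the resulting squares of side $2^j$ *blocks of level $j$*. The *nested* grains of level $j$ are:

- H- and L-squares coinciding with such a block, with shares $w_j$ and $v_j$;
- for $j\ge1$, H-dominoes made of two adjacent quarters of such a block, with share $w_j'$.

We assume $v_0>0$. The model of [2] is the case $n=1$, $v_0=1$. For one species of squares, this geometry and its density–activity inversion are due to Jansen [14].

Let $R_j$ be the area fraction in grains of level at most $j$:

$$R_j=p\sum_{i\le j}(w_i+w_i')+q\sum_{i\le j}v_i .$$

**Result 2.** *For nested grains and arbitrary histograms, every $0<p<1$ is admissible. The law (1) is generated by applying the following rule, from the top level down, to every block not yet covered.*

*A level-$j$ block becomes an H-square with probability $pw_j/R_j$ and an L-square with probability $qv_j/R_j$. Otherwise it receives 0, 1 or 2 uniformly placed dominoes, with probabilities proportional to $1,4d,2d^2$, where*

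$$\frac{2d(1+d)}{1+4d+2d^2}=\frac{pw_j'}{R_{j-1}+pw_j'} .\tag{6}$$

*Each equation in (5) has exactly one root, and $p_c^I\le p_c^{II}$. Equality holds exactly when no tiling has $K=N/2$.*

*Proof.* The left side of (6) is the mean fraction covered by the dominoes. It increases from 0 to 1 with $d$, so $d$ is determined. By downward induction, a level-$j$ block is reached uncovered with probability $R_j$. This gives (2).

To obtain the form (1), suppose the lower weights are normalized so that a block of level $j-1$ has total weight one. Give the dominoes weight $d$. Choose the two square weights in the required proportion to $1+4d+2d^2$. Then rescale all weights by $\lambda^{k_\tau}$ to normalize level $j$, and continue upwards.

The ratio $R_j/p$ is non-increasing in $p$, and $R_j/q$ is non-decreasing. Hence, as $p$ grows, H-squares become no less likely, L-squares no more likely, and $d$ does not decrease. The number of dominoes is stochastically increasing in $d$.

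Replacing two quarters by an H-domino cannot reduce the H-area. Neither can replacing a block by an H-square, or an L-square by anything else. Induction on the level therefore shows that $K$ is stochastically increasing in $p$.

Thus $P_+$ and $1-P_-$ are non-decreasing. They are analytic and run from 0 to 1, so they increase strictly. Their difference is $\Pr(K=N/2)$, which proves the last claims. ∎

### 3.3 The original cell

**Result 3.** *For $l=2$ and every $\{4:2:1\}:\{1\}$ histogram,*

$$\frac{3-\sqrt6}{2}\le p_c^I\le\frac{269}{512},\qquad \frac12\le p_c^{II}\le\frac{\sqrt6-1}{2}.\tag{7}$$

*All four bounds are attained. Along the family $\{4:1\}:\{1\}$, each threshold first rises strictly and then falls strictly. The maxima along this family are*

$$p_c^I=\frac{269}{512}\approx0.5254,\qquad p_c^{II}=1-\frac{243}{544+40\sqrt{10}}\approx0.6376 .\tag{8}$$

*Proof.* Let $u$ be the probability of a square grain, $d$ the parameter in (6), and $r$ the probability that a unit grain is H. Put

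$$Z_d=1+4d+2d^2,\qquad G=(1-r)^3(1+3r),\qquad Y=1+2r+3r^2+4d .$$

Result 2 gives

$$q=\frac{(1-u)(1-r)(1+2d)}{Z_d},\qquad P_-=\frac{(1-u)G}{Z_d},\qquad 1-P_+=\frac{(1-u)(1-r)^2Y}{Z_d}.$$

Eliminating $u\ge0$ by means of (5), we obtain

$$1-p_c^I=\frac{1+2d}{2(1-r)^2(1+3r)},\qquad Z_d\le2G,\tag{9}$$

$$1-p_c^{II}=\frac1{2\rho},\qquad \rho=\frac{(1-r)Y}{1+2d},\qquad Z_d\le2(1-r)^2Y.\tag{10}$$

The family $\{4:1\}:\{1\}$ has $d=0$. Along either threshold curve, $u$ decreases strictly with $r$. So do the area ratio $u/[(1-u)r]$ and the parameter $E=u/[r(1-u)^{1/4}]$ of [2].

The function $(1-r)^2(1+3r)$ has derivative $(1-r)(1-9r)$, and its maximum is $256/243$, at $r=1/9$. The function $\rho=1+r+r^2-3r^3$ has its only maximum, $(272+20\sqrt{10})/243<3/2$, at $r=(1+\sqrt{10})/9$. Both points satisfy the respective constraints strictly. This proves the rise and fall, the values (8), and the upper bound on $p_c^I$ for all $d$.

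For the lower bound on $p_c^I$, the constraint in (9) gives $G\ge1/2$. Hence $r<1/2$ and $1-r\le\sqrt G$. The constraint also gives $1+2d\le\sqrt{4G+2}-1$. With $y=G^{-1/2}\in[1,\sqrt2]$,

$$1-p_c^I=\frac{(1-r)(1+2d)}{2G}\le\frac{\sqrt{4+2y^2}-y}{2}\le\frac{\sqrt6-1}{2},$$

because the function of $y$ decreases on that interval.

It remains to show $1\le\rho\le(3+\sqrt6)/3$. If $r\le1/2$, then $1+r+r^2-3r^3\ge1$ and $4d(1-r)\ge2d$, so $\rho\ge1$. If $r>1/2$, the constraint in (10) gives $(1-r)Y>Z_d\ge1+2d$.

That constraint also implies $Z_d\le2+8d$, that is, $d\le1+\sqrt6/2$. Now

$$(1-r)Y=1+4d+r(1+r-3r^2-4d).$$

For $d\ge1/3$ the last bracket is negative, so $\rho\le(1+4d)/(1+2d)\le(3+\sqrt6)/3$. For $d<1/3$ we have $\rho\le(3/2+4d)/(1+2d)\le17/10$, which is smaller.

Pure dominoes attain the lower bound on $p_c^I$ and the upper bound on $p_c^{II}$. Pure squares attain $p_c^{II}=1/2$. ∎

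### 3.4 Re-entrant conduction

The monotonicity in Result 2 depends on the geometry of the grains.

**Result 4.** *For every $m$ there are a cell, freely placed rectangular H-grains, unit L-grains and one fixed histogram with the following property. At some concentrations $p_1<\dots<p_m$, the conductivity $\sigma^*$ is of order $\sigma^L$ for odd $i$ and of order $\sigma^H$ for even $i$, as $\sigma^H/\sigma^L\to\infty$.*

*Proof.* Take a large integer $n$, and put $l=10n^{m+1}$ and $s_j=n^{m+1-j}$ for $1\le j\le m$. The H-grains are wide strips $A_j$ of size $l\times(l/2+s_j)$, narrow strips $B_j$ of size $l\times(l/2-s_j)$, and a square $C$ of side $7l/10$.

All strips are wider than $l/3$, and perpendicular strips overlap. The H-content of a cell is therefore one of the following:

- nothing, a single $B_j$, or a single $C$, all with $K<N/2$;
- a pair $B_iB_j$, a single $A_k$, or a pair $A_kB_j$ with $j\le k$, all with $K>N/2$.

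Give L-grains weight 1 and $B_j$ weight $\beta_j$. Counting positions, the cells containing neither $C$ nor a wide strip have total weight

$$Z_0=1+\sum_jg_j\beta_j+\sum_{i,j}G_{ij}\beta_i\beta_j,$$

where $g_j=l+2s_j+2$ and $G_{ij}=(s_i+s_j+1)(s_i+s_j+2)$. The cells containing $A_k$ have total weight equal to the weight of $A_k$ times

$$Z_k=a_k+\sum_{j\le k}a_{kj}\beta_j,$$

where $a_k$ and $a_{kj}$ are positive numbers of positions.

*States at fixed histogram.* Prescribe the number ratios $A_j:B_j:C=\mu_j:\nu_j:\mu$, with $\mu=\sum_j\mu_j$. For $x>0$, the function

$$xZ_0+\sum_k\mu_k\ln Z_k-\sum_j\nu_j\ln\beta_j$$

is strictly convex and coercive in the variables $\ln\beta_j$. Its minimizer is continuous in $x$ and satisfies

$$\nu_j=x\beta_j\,\partial_jZ_0+\sum_{k\ge j}\mu_k\frac{a_{kj}\beta_j}{Z_k}.\tag{11}$$

Give $A_k$ weight $\mu_k/(xZ_k)$, and give the cells containing $C$ total weight $\mu/x$. Then $Z=T/x$, with $T=xZ_0+2\mu$. The mean numbers of $A_j$, $B_j$ and $C$ are $\mu_j/T$, $\nu_j/T$ and $\mu/T$. This state has the prescribed histogram, and $p$ is proportional to $1/T$.

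The law at a given $p$ is unique and determines $x$, because an all-L cell has probability $x/T$. So $p(x)$ is injective. It is continuous and tends to 0 as $x\to\infty$, hence it decreases strictly.

The cells with a wide strip and those with $C$ are equally likely. Therefore

$$P_+-P_-=\frac xT\,Q(\beta),\qquad Q(\beta)=\sum_{i,j}G_{ij}\beta_i\beta_j-\sum_jg_j\beta_j-1.\tag{12}$$

*Points of alternating sign.* Set $D_1=1$. Put $t_j=D_j/8$ for odd $j$ and $t_j=3D_j/8$ for even $j$, and let $D_{j+1}=D_j-2t_j>0$. Define

$$\beta_j^*=t_jl/s_j^2,\qquad \beta^{(i)}=(\beta_1^*,\dots,\beta_i^*,0,\dots,0).$$

As $n\to\infty$, we have $g_i/l\to1$ and $G_{ii}/s_i^2\to4$. For $j<i$ we have $G_{ij}/s_j^2\to1$ and $\beta_j^*/\beta_i^*\to0$. Hence

$$\frac{Q(\beta^{(i)})}{l\beta_i^*}\longrightarrow4t_i+2\sum_{j<i}t_j-1=(-1)^i\frac{D_i}{2}.$$

Fix $n$ so large that $Q(\beta^{(i)})$ has sign $(-1)^i$ for every $i\le m$.

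*A histogram that visits these points.* For small $\varepsilon>0$, choose

$$\mu_j=\varepsilon^j,\qquad \nu_j=\varepsilon^j\hat\nu_j,\qquad \hat\nu_j=a_{jj}\beta_j^*/Z_j(\beta^*)<1 .$$

Equation (11) implies $a_{jj}\beta_j/Z_j\le\hat\nu_j<1$. Since $Z_j$ involves only $\beta_1,\dots,\beta_j$, induction on $j$ bounds all $\beta_j$ uniformly in $x$ and $\varepsilon$.

Now take $x=\varepsilon^{i+1/2}$. For $j>i$, the inequality $xg_j\beta_j\le\nu_j$ gives $\beta_j=O(\varepsilon^{1/2})$. For $j\le i$, dividing (11) by $\varepsilon^j$ gives

$$a_{jj}\beta_j/Z_j=\hat\nu_j+O(\varepsilon^{1/2}).$$

Induction on $j$ then shows $\beta_j\to\beta_j^*$. Thus $\beta\to\beta^{(i)}$ as $\varepsilon\to0$.

For small $\varepsilon$, the difference (12) has sign $(-1)^i$ at $p_i=p(\varepsilon^{i+1/2})$. Since $P_++P_-=1$, Result 1 completes the proof. ∎

The effect already occurs in a small cell, over a sizeable range of $p$. Take $l=9$, with grains $A=5\times9$, $B=4\times9$ and $C=6\times6$ in number ratio $20:20:21$. The possible H-contents are again nothing, $B$, $C$, $BB$, $A$ and $AB$. Here $Z_0=1+12\beta+6\beta^2$ and $Z_1=10+4\beta$. Equation (11) with $\mu_1=\nu_1=1$ gives

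$$x=\frac{5}{12\beta(1+\beta)(5+2\beta)},\qquad T=xZ_0+\frac{41}{20},\qquad p=\frac{22}{15T},$$

$$T(P_+-P_-)=x(6\beta^2-12\beta-1)-\frac1{20}.$$

The last expression is positive exactly when $6\beta^3-129\beta^2+315\beta+25<0$. The positive roots of this cubic are $\beta\approx2.900$ and $\beta\approx18.68$.

The network therefore conducts only between $p\approx0.626$ and $p\approx0.694$. It is insulating again from there up to the packing limit $88/123\approx0.715$. Crowding moves narrow strips out of the conducting pairs $BB$ and into cells with a wide strip, which were conducting already.

### 3.5 Large cells

Now fix the grains and histograms, with unit grains present in both phases, and let $l$ grow. We consider three cases:

(i) nested grains, with arbitrary histograms;

(ii) freely placed unit grains and two-site dominoes in both phases, with arbitrary histograms;

(iii) freely placed polyominoes of any shapes and of area at most $k$, where non-unit grains make up at most $1/(4k)$ of each phase.

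Let $\kappa_2$ and $\kappa_3$ be the second and third cumulants of $K$.

**Result 5.** *In each case, for all sufficiently large $l$, each equation in (5) has exactly one root. The quantity $c=\kappa_3/(6\kappa_2)$, evaluated at $p=1/2$, is bounded in $l$. For even $l$,*

$$p_c^{I}=\frac12+\frac{c-\frac12}{N}+O(N^{-2}),\qquad p_c^{II}=\frac12+\frac{c+\frac12}{N}+O(N^{-2}).\tag{13}$$

*For odd $l$ the thresholds coincide and equal $1/2+c/N+O(N^{-2})$.*

The ratio $\kappa_3/(6\kappa_2)$ is the classical mean–median correction for independent sums [15]. The use of zero-free partition functions to obtain limit theorems follows [16, 17].

*Proof.* All estimates are uniform for $p\in[1/4,3/4]$ and large $l$. The letters $C$ and $\eta$ denote positive constants.

Normalize the unit weights to $r$ and $1-r$. The other grains then form a hard-core gas with activities $z_\tau$ and partition function $\Xi$. Given these grains, each of the $M$ remaining sites is independently H with probability $r$. By (2), $r$ is a smooth function of $p$ bounded away from 0 and 1, and $\langle M\rangle\ge\eta N$.

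**Step 1.** We establish two properties.

(Z) For some $t_0>0$, $Z$ does not vanish when each $\ln z_\tau$ is shifted by a complex number of modulus less than $t_0$.

(B) The derivatives $d\ln z_\tau/dp$ are bounded.

In case (i), $Z$ is a power of the partition function of a block of fixed size. Its terms stay in the right half-plane under small shifts, which gives (Z). The weights from Result 2 are smooth in $p$ and independent of $l$, which gives (B).

In case (ii), let $z$ and $d$ be the sums of the unit weights and of the domino weights. The Heilmann–Lieb theorem on the real zeros of matching polynomials [18] gives

$$Z=z^{N-2\lfloor N/2\rfloor}\prod_{i=1}^{\lfloor N/2\rfloor}(z^2+\lambda_id),\qquad\lambda_i>0 .$$

This implies (Z). The mean number $\langle D\rangle$ of dominoes runs from 0 to $\lfloor N/2\rfloor$ as $d$ increases, so $p$ is admissible. The entropy of the domino positions is at most $CN$, and therefore

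$$\lfloor N/2\rfloor\ln d\le\ln\Xi\le\langle D\rangle\ln d+CN .$$

Since $\lfloor N/2\rfloor-\langle D\rangle\ge(\langle M\rangle-1)/2$, the activity $d$ is bounded.

In case (iii), suppose non-unit grains cover an area $S$. Each orientation of a further grain then has at least $(l-k+1)^2-kS$ free positions. Thus every collection of area at most $N/(2k)$ can be placed. The required mean area is at most $N/(4k)$, so $p$ is admissible.

The mean $\langle n_\tau\rangle$ equals $z_\tau$ times the mean number of free positions for $\tau$. Let $o_\tau$ be the number of orientations, and let $\gamma$ denote a positioned non-unit grain. For every site $x$ we get

$$\sum_{\gamma\ni x}z_\gamma\le\sum_\tau o_\tau k_\tau z_\tau\le\frac{N/(4k)}{(l-k+1)^2-N/4}\longrightarrow\frac1{3k}<\frac1{ek}.$$

The bound $\sum_{\gamma\ni x}|z_\gamma|\le1/(ek)$ therefore survives small complex shifts, after division by the appropriate power of the total unit weight.

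We now use the Gruber–Kunz argument [19]. For sets of sites $\Lambda$,

$$\Xi(\Lambda)=\Xi(\Lambda\setminus x)+\sum_{x\in\gamma\subseteq\Lambda}z_\gamma\,\Xi(\Lambda\setminus\gamma).$$

Since $(1-1/k)^{-(k-1)}\le e$, induction on $|\Lambda|$ gives $|\Xi(\Lambda)|\ge(1-1/k)|\Xi(\Lambda\setminus x)|>0$. This proves (Z).

For (B) in cases (ii) and (iii) we need a variance bound of Ginibre's type [20]. Let $n_\gamma$ indicate that $\gamma$ is present, and let $e_\gamma$ indicate that no non-unit grain meets it. For real numbers $\alpha_\tau$, write $\alpha_\gamma$ for the value at the type of $\gamma$, and put

$$f=\sum_\gamma\alpha_\gamma n_\gamma,\qquad U=\sum_\gamma\alpha_\gamma(n_\gamma-z_\gamma e_\gamma),\qquad H=\sum_\tau\alpha_\tau^2\langle n_\tau\rangle .$$

Every function $F$ of the non-unit configuration $\omega$ satisfies

$$\langle UF\rangle=\sum_\gamma\alpha_\gamma z_\gamma\big\langle e_\gamma[F(\omega\cup\gamma)-F(\omega)]\big\rangle .$$

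Taking $F=1$, $f$ and $U$ in turn gives $\langle U\rangle=0$, $\langle Uf\rangle=H$ and

$$\langle U^2\rangle=H+\sum_{\gamma\cap\gamma'\ne\emptyset}\alpha_\gamma\alpha_{\gamma'}z_\gamma z_{\gamma'}\langle e_\gamma e_{\gamma'}\rangle\le CH .$$

The last step uses $2|\alpha\alpha'|\le\alpha^2+\alpha'^2$ and the boundedness of the activities. By Cauchy–Schwarz, $\operatorname{Var}f\ge H/C\ge\eta N|\alpha|^2$.

The covariance matrix of the non-unit counts is therefore at least $\eta N$ times the identity. Differentiating (2), this matrix maps $(d\ln z_\tau/dp)$ to a vector of size $O(N)$. This proves (B).

**Step 2.** By (Z), the change in $\ln Z$ is analytic in the shifts, and its real part is at most $t_0N$. The Borel–Carathéodory and Cauchy inequalities make this change and its derivatives $O(N)$ for smaller shifts.

Hence $\ln\langle e^{tK}\rangle$ and $\ln\langle e^{tM}\rangle$ are analytic and $O(N)$ in a fixed disc $|t|\le t_1$. By (B), so is $\partial_p\ln\langle e^{tK}\rangle$. In particular, each cumulant of $K$ and its $p$-derivative is $O(N)$.

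Taylor expansion at $s=0$ and monotonicity in $s$ give $\langle e^{-sM}\rangle\le e^{-\eta Ns}$ for $0\le s\le1/2$. Put $\varphi(t)=\langle e^{itK}\rangle$ and $s=r(1-r)(1-\cos t)$. Then $|1-r+re^{it}|\le e^{-s}$. Conditioning on the non-unit grains yields

$$|\varphi(t)|\le e^{-\eta Nt^2},\qquad|\partial_p\varphi(t)|\le CNe^{-\eta Nt^2}\qquad(|t|\le\pi).\tag{14}$$

For the second bound, $\partial_p\varphi$ is the covariance of $e^{itK}$ with $\sum_\tau n_\tau\,d\ln z_\tau/dp$. Each term involving a unit grain loses only one of the $M$ factors $e^{-s}$.

The first bound implies $\kappa_2\ge\eta N$, so $c$ is bounded. The cumulant bounds show that $(K-Np)/\sqrt{\kappa_2}$ is asymptotically normal.

**Step 3.** Both conditions (5) have the form $F(p):=\Pr(K>\xi)=1/2$, with $\xi$ a half-integer. For even $l$, $\xi=(N-1)/2$ for $p_c^I$ and $\xi=(N+1)/2$ for $p_c^{II}$. For odd $l$, $\xi=N/2$ for both.

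A root exists, because $F(1/4)\to0$ and $F(3/4)\to1$. Asymptotic normality shows that $\delta=Np-\xi$ is $o(\sqrt N)$ at any root. Integration of the Dirichlet kernel gives

$$F-\frac12=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{\operatorname{Im}[e^{-it\xi}\varphi(t)]}{\sin(t/2)}\,dt.\tag{15}$$

By (14), the range $|t|>t_1$ contributes an exponentially small amount. For $|t|\le t_1$,

$$|\varphi(t)|=e^{-\kappa_2t^2/2}+O(Nt^4e^{-\eta Nt^2}),\qquad \arg[e^{-it\xi}\varphi(t)]=\delta t-\frac{\kappa_3t^3}{6}+O(N|t|^5).$$

Use $\sin y=y+O(|y|^3)$ and $1/\sin(t/2)=(2/t)(1+O(t^2))$. The Gaussian integrals then give

$$\sqrt{2\pi\kappa_2}\,\Big(F-\frac12\Big)=\delta-\frac{\kappa_3}{6\kappa_2}+O\Big(\frac{1+|\delta|^3}{N}\Big).$$

At a root, $\delta^2/N\to0$, so this equation forces $\delta=O(1)$. Thus $p=1/2+O(1/N)$. By Step 2, $\kappa_3/(6\kappa_2)$ then differs from $c$ by $O(1/N)$. Hence $Np=\xi+c+O(1/N)$, as claimed.

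**Step 4.** Differentiate (15) at a root. For $|t|\le t_1$, Step 2 gives $\partial_p\varphi=\varphi\,[iNt+O(Nt^2)]$. The remaining range is negligible by (14). Substituting $t=y/\sqrt{\kappa_2}$ and using dominated convergence, we find

$$F'(p)=\frac{N}{\sqrt{2\pi\kappa_2}}\,(1+o(1))>0 .$$

Every root is an upward crossing, so there is only one. ∎

In these three cases, the gap for even $l$ is thus $1/N+O(N^{-2})$ whatever the histogram. At order $1/N$, the histogram affects only the asymmetry $p_c^I+p_c^{II}-1$, which equals $2c/N+O(N^{-2})$.

For nested squares, $c$ can be read directly from the cumulative size curves. Let $J$ be the highest level present. For $j\ge1$ put

$$W_j=\sum_{i<j}w_i,\qquad V_j=\sum_{i<j}v_i,$$

$$h_j=\frac{2W_jV_j}{W_j+V_j},\qquad f_j=\frac{V_j-W_j}{V_j+W_j},\qquad\Delta_j=3\cdot4^{j-1}.$$

Then

$$c=\frac{3\sum_{1\le i<j\le J}\Delta_i\Delta_jh_if_j+\frac23\sum_{j=1}^J\Delta_j^2h_jf_j}{12\left[1+\sum_{j=1}^J\Delta_j(1-h_j)\right]}.\tag{16}$$

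To derive this, set $p=1/2$, and let $S_x=1$ on H-sites and $S_x=-1$ on L-sites. Then $\langle S_x\rangle=0$. By Result 2, a level-$j$ block is *split*, meaning not contained in one grain, with probability $(W_j+V_j)/2$. Its quarters are then independent, and each site has conditional mean $-f_j$.

If the smallest block containing two distinct sites $x,y$ has level $i$, it follows that

$$\langle1-S_xS_y\rangle=\tfrac12(W_i+V_i)(1-f_i^2)=h_i .$$

Label three distinct sites so that they first share a block at level $j\ge i$, with $z$ alone in its quarter. The factor $S_xS_y-1$ vanishes unless that block is split. Hence

$$\langle S_xS_yS_z\rangle=\langle(S_xS_y-1)S_z\rangle=h_if_j .$$

Triples with a repeated site contribute zero. There are $N\Delta_i$ ordered pairs of level $i$. There are $3N\Delta_i\Delta_j$ ordered triples with $i<j$, and $\frac23N\Delta_j^2$ with $i=j$. Since $K-N/2=\frac12\sum_xS_x$, summation gives (16).

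If phase H is at least as coarse as phase L, meaning $W_j\le V_j$ for all $j$, then $c\ge0$. In that case $c=0$ only when the histograms coincide. For the $\{B:1\}:\{1\}$ GSD with $B=4^J$ and coarse share $w$, Eq. (16) becomes

$$c=\frac{(B-1)(B-2)\,w(1-w)}{6(2-w)\,[2+(B-2)w]} .$$

This is positive for $0<w<1$ and vanishes at both ends. The non-monotonic behaviour of the 2 × 2 cell therefore persists in arbitrarily large cells.

## 4. Conclusion

The size histograms determine the coarsened lattice model without calibration, and its threshold conditions hold for the actual resistor network. Nested grains give at most two thresholds, with the sharp bounds (7) in the original cell. Freely placed rectangles can give arbitrarily many, including a loss of conduction when conductor is added. For the three classes of Section 3.5, the large-cell gap is independent of the histogram to leading order, while the asymmetry is set by the third cumulant.

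Throughout, the local rule (3) and the independence of the cells are part of the model's definition. The law (13) is not proved for dense mixtures of freely placed grains larger than dominoes, where ordering transitions may invalidate property (Z).
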